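\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm,cite}

\title{The Secrecy Capacity of the Gaussian MIMO Wiretap Channel\\
with Several Legitimate Users Is Not Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\bsig}{\bm{\Sigma}}
\newcommand{\blam}{\bm{\Lambda}}
\newcommand{\bgam}{\bm{\Gamma}}
\newcommand{\tY}{\tilde{\mathbf{Y}}}
\newcommand{\TM}{\mathsf{T}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}

\begin{document}
\maketitle

\begin{abstract}
We consider the multicast of a confidential message over a Gaussian
multiple-input multiple-output (MIMO) channel with $K$ legitimate users and one
eavesdropper, where all channel gains are fixed and known. For $K=1$, the secrecy
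capacity and the whole capacity-equivocation region are given by log-determinant
formulas. We prove that no such formula exists for $K\geq 8$: no algorithm
computes the secrecy capacity from rational channel gains, and no algorithm even
produces upper bounds converging to it. This holds under a covariance constraint
and under a total power constraint. We also determine how well the capacity can
be approximated. With $t$ transmit antennas, an error of $t/2$ bits can be
guaranteed, while no computable error bound of order $o(t)$ can. The proof reduces
the halting problem to this capacity through the theorem
$\mathrm{MIP}^*=\mathrm{RE}$. Its main step shows that every code of sufficiently
high rate, Gaussian or not, yields an approximate solution of a prescribed system
of matrix equations.
\end{abstract}

\section{Introduction}

We consider a Gaussian MIMO wiretap channel in which one confidential message
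must reach each of $K$ legitimate users and remain hidden from a single
eavesdropper. Equivalently, this is the compound wiretap channel of~\cite{Liang}
in which the eavesdropper's channel is known and the legitimate channel takes one
of $K$ values. The case $K=1$ is completely understood. Its secrecy capacity was
found in~\cite{KW,OH,LS}, and Ekrem and Ulukus~\cite{EU} showed that its entire
capacity-equivocation region is a union of log-determinant regions indexed by one
covariance matrix. For non-degraded channels with $K>1$, even the secrecy
capacity has remained unknown.

Here, we show that the theory for $K=1$ has no counterpart for general $K$. With
eight legitimate users, an algorithm for the secrecy capacity would decide the
halting problem. This excludes every characterization that can be evaluated to
arbitrary precision. In particular, it excludes optimizing log-determinants over
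finitely many bounded covariance matrices, however many Gaussian auxiliary random
variables are allowed for a given channel size. The secrecy capacity is the
largest equivocation rate in the capacity-equivocation region, so this region
cannot be computed either.

A degrees-of-freedom argument alone cannot prove such a result. Since the
eavesdropper is known, the transmitter can keep its signal below her noise level,
and this loses at most half a bit per antenna. The difficulty has to be placed
inside this bounded gap. We do so in three steps. First, one legitimate user
forces the transmitter to use two signals which, given the message, have almost
maximal entropy. Second, the other users bound the randomness in their own
observations from above, and we combine these upper bounds to obtain sharp
\emph{lower} bounds for signals that the eavesdropper does not observe. Third,
the upper and lower bounds almost meet. This determines the relevant first and
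second derivatives of a mutual information, and hence the algebraic structure of
a conditional covariance matrix.

Our result relates to earlier work as follows: i) The compound secrecy capacity
is known for degraded MIMO channels~\cite{Liang}, for parallel channels with one
eavesdropper~\cite{KTW}, and for certain norm-bounded uncertainty
sets~\cite{SL}. ii) Special cases and a half-bit approximation for two-antenna
channels are given in~\cite{EUc}. iii) General achievable schemes
include Marton coding~\cite{CE} and real interference alignment~\cite{Khisti}.
iv) The closest work is that of Wydaeghe~\cite{Wyd}, who proves that the
capacities of Gaussian relay networks and of many-user Gaussian interference
channels are not computable. As in~\cite{Wyd}, we start from
$\mathrm{MIP}^*=\mathrm{RE}$~\cite{MIP} and let the matrices of a quantum
strategy act on a block of channel uses. The converse in~\cite{Wyd} rests on the
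independence, or near independence, of many senders. Our channel has a single
encoder which controls every antenna, a single message, and nine receivers, and
it needs a different converse.

We borrow three further ideas. Testing a signal by adding an independent source
to it resembles the reduction of network coding to index coding~\cite{RSG}.
Encoding many matrix unknowns through commutation with two fixed matrices goes
back to~\cite{GP}. Reading off derivatives at a point of contact with a test
function is the standard device of viscosity solutions~\cite{CIL}.

\section{Gaussian MIMO Wiretap Channel with Several Legitimate Users}

The channel is
\begin{align}
\m{Y}_j&=\m{H}_j\m{X}+\m{N}_j,\qquad j=1,\ldots,K\\
\m{Z}&=\m{H}_Z\m{X}+\m{N}_Z
\end{align}
where $\m{X}\in\mathbb{R}^t$, and the noises are independent standard Gaussian
vectors, i.i.d.\ in time. A stochastic encoder maps a uniform message $W$ to
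$\m{X}^n$, subject to
\begin{align}
\frac1n\sum_{i=1}^n E\left[\m{X}_i\m{X}_i^\top\right]\preceq \m{S}
\label{cov}
\end{align}
for a given $\m{S}\succ\m{0}$. A rate is achievable if the error probability of
every legitimate user and the leakage $\frac1n I(W;\m{Z}^n)$ tend to zero. The
secrecy capacity $C(\m{S})$ is the supremum of the achievable rates. Logarithms
are natural. We will use the following standard description.

\begin{Lem}\label{lem:multi}
We have
\begin{align}
C(\m{S})=\sup\ \frac1n\Big[\min_j I(V;\m{Y}_j^n)-I(V;\m{Z}^n)\Big]
\label{multi}
\end{align}
where the supremum is over $n$ and all
$V\rightarrow\m{X}^n\rightarrow(\m{Y}_1^n,\ldots,\m{Y}_K^n,\m{Z}^n)$ satisfying
(\ref{cov}).
\end{Lem}
The converse part is Fano's inequality with $V=W$. The direct part
is~\cite[Theorem~1]{Liang}, applied to blocks of $n$ channel uses with the usual
quantization and power back-off.

Suppose that, as in~\cite{EU}, a common message $W_0$ is also sent to all
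receivers, and the confidential message $W_1$ has equivocation rate
$\frac1nH(W_1|W_0,\m{Z}^n)$. Fano's inequality and (\ref{multi}) with
$V=(W_0,W_1)$ bound this rate by $C(\m{S})$. Hence $C(\m{S})$ is the largest
equivocation rate in the capacity-equivocation region.

Our main result is the following.

\begin{Theo}\label{thm:main}
There is an algorithm which takes a Turing machine $\TM$ and an integer
$\lambda\geq3$, and returns an integer $R$ and rational matrices
$\m{H}_1,\ldots,\m{H}_8,\m{H}_Z$ with the following properties.
\begin{itemize}
\item If $\TM$ halts on the empty input, then $C(\m{I})>R$ for every $\lambda$.
\item If $\TM$ does not halt, then $C(\m{I})<R$ for all sufficiently large
$\lambda$.
\end{itemize}
\end{Theo}

In the next corollary, an algorithm receives rational gain matrices of arbitrary
size. Its running time is unrestricted.

\begin{Cor}\label{cor:main}
Fix $K\geq8$.
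\begin{itemize}
\item No algorithm prints, for every channel, a sequence of upper bounds on
$C(\m{I})$ whose infimum is $C(\m{I})$.
\item If $\Delta(t)$ is a computable rational function of the positive integer
$t$, in the sense that a program returns a rational value for each $t$, and
$\Delta(t)/t\rightarrow0$, then no algorithm finds $C(\m{I})$ to within
$\Delta(t)$ for every channel.
\end{itemize}
\end{Cor}

The order $t$ in the second statement is the right one, because of the following
elementary bounds. Let $\m{Q}_j=\m{H}_j^\top\m{H}_j$,
$\m{Q}_Z=\m{H}_Z^\top\m{H}_Z$, and
\begin{align}
\overline{C}(\m{S})=\min_j\ \frac12\log
\frac{|\m{S}^{-1}+\m{Q}_Z+\m{Q}_j|}{|\m{S}^{-1}+\m{Q}_Z|}
\end{align}
Then
\begin{align}
\overline{C}(\m{S})-\frac{{\rm rank}(\m{H}_Z)}{2}\log2\ \leq\ C(\m{S})\ \leq\
\overline{C}(\m{S})
\label{gap}
\end{align}
Indeed, $I(V;\m{Y}_j^n)-I(V;\m{Z}^n)\leq I(\m{X}^n;\m{Y}_j^n|\m{Z}^n)$, and the
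right side is maximized by i.i.d.\ Gaussian inputs of covariance $\m{S}$. For the
lower bound, take $V=\m{X}$ Gaussian with covariance
$\m{K}=(\m{S}^{-1}+\m{Q}_Z)^{-1}$. Then
$\min_jI(\m{X};\m{Y}_j)=\overline{C}(\m{S})$ and
$\m{H}_Z\m{K}\m{H}_Z^\top\preceq\m{I}$.

\subsection{Capacity under a Power Constraint}

Let $C(P)$ be the secrecy capacity when (\ref{cov}) is replaced by
$\frac1n\sum_iE\|\m{X}_i\|^2\leq P$. Lemma~\ref{lem:multi} holds for this
constraint as well, and so does (\ref{gap}) after maximization over
$\tr\m{S}\leq P$.

\begin{Cor}\label{cor:power}
Both statements of Corollary~\ref{cor:main} hold for $C(P)$, where a rational $P$
is given together with the channel.
\end{Cor}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and the two
corollaries in Section~\ref{sec:cors}.

\section{Systems of Orthogonal Matrices}

We first describe the algebraic problem that the channel will encode. The
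matrices in this section have dimensions that are fixed multiples of an integer
$n$. A matrix $\m{L}$ of fixed size acts on them as $\m{L}\otimes\m{I}_n$, and we
do not write the second factor. Put
\begin{align}
\tau(\m{A})=\frac1n\tr\m{A},\qquad \|\m{A}\|_2^2=\tau(\m{A}^\top\m{A})
\end{align}
and let $\|\m{A}\|$ be the operator norm. For two sequences of matrices, along
which $n$ may vary, $\m{A}\approx\m{B}$ means $\|\m{A}-\m{B}\|_2\rightarrow0$.
This relation is preserved by sums, by transposition, by passing to blocks, and
by multiplication with matrices of bounded operator norm.

A \emph{system} is a list of rational $k\times d$ matrices
$\m{L}_0,\ldots,\m{L}_4$ with $\m{L}_0=[\,\m{I}_k\ \ \m{0}\,]$ whose kernels
intersect trivially. A \emph{solution of size $n$} is a real $dn\times kn$ matrix
$\m{M}$ such that $\m{L}_0\m{M}=\m{I}$ and $\m{L}_1\m{M},\ldots,\m{L}_4\m{M}$ are
orthogonal. An \emph{approximate solution} is a sequence of such $dn\times kn$
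matrices for which we require only that $\m{L}_0\m{M}\approx\m{I}$ and that each
$\m{L}_j\m{M}$ is $\approx$ a sequence of orthogonal matrices.

\begin{Lem}\label{lem:system}
From a Turing machine $\TM$ one can compute a system with the following
properties.
\begin{itemize}
\item If $\TM$ halts, there is a solution
$\m{M}=[\,\m{I}\ \ \m{M}_u^\top]^\top$ with $\|\m{M}_u\|\leq2$.
\item If $\TM$ does not halt, there is no approximate solution.
\end{itemize}
\end{Lem}
This lemma is proved in Appendix~\ref{app:system}. It is derived from the next
theorem, which is the only non-elementary result that we need from outside
information theory. A real \emph{measurement} is a family of real positive
semi-definite matrices with sum $\m{I}$. It is \emph{projective} if its members
are orthogonal projections.

\begin{Theo}[{\cite[Theorem~12.6]{MIP}}]\label{thm:mip}
From a Turing machine $\TM$ one can compute finite question and answer sets, a
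distribution $\pi$ on pairs of questions $(x,y)$, and a set $\mathcal{L}$ of
losing quadruples $(x,y,a,b)$ with $\pi(x,y)>0$, such that:
\begin{itemize}
\item If $\TM$ halts, there are real projective measurements $(\m{A}_{x,a})_a$
and $(\m{B}_{y,b})_b$ on one finite-dimensional space with
$\m{A}_{x,a}\m{B}_{y,b}=\m{0}$ for all $(x,y,a,b)\in\mathcal{L}$.
\item If $\TM$ does not halt, all real measurements $(\m{A}_{x,a})_a$,
$(\m{B}_{y,b})_b$ in any finite dimension $m$ satisfy
$\sum_{\mathcal{L}}\pi(x,y)\frac1m\tr(\m{A}_{x,a}\m{B}_{y,b})\geq\frac12$.
\end{itemize}
\end{Theo}
The first part follows by restricting the perfect consistent strategy
of~\cite{MIP} to the support of its state and writing complex entries as real
$2\times2$ blocks. The second part is the soundness of the game for maximally
entangled states. Both deductions are written out in~\cite[Section~4]{Wyd}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

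\subsection{The Channel}

Let $\m{L}_0,\ldots,\m{L}_4$ be the system of Lemma~\ref{lem:system}. The channel
input is $\m{X}=(\m{s},\m{p},\m{w},e)$, where $\m{s},\m{p}\in\mathbb{R}^k$,
$\m{w}\in\mathbb{R}^{d+3k}$ and $e\in\mathbb{R}$. For an integer $\mu$ chosen
below, we name the components of $\mu\m{w}$ and define five signals
$\m{y}_j\in\mathbb{R}^k$ by
\begin{align}
\mu\m{w}&=(\m{u},\m{r}_1,\m{r}_2,\m{r}_3,\m{r}_4),\qquad
\m{u}\in\mathbb{R}^{d-k},\quad \m{r}_j\in\mathbb{R}^k\\
\m{y}_j&=\m{L}_j\m{v},\qquad \m{v}=(\m{s},\m{u}),\qquad j=0,\ldots,4
\end{align}
Thus $\m{y}_0=\m{s}$. For a linear function $\m{a}$ of the input, let
$[\m{a}]_\gamma$ denote the observation $\gamma\m{a}+\m{N}$, with a fresh
standard Gaussian noise $\m{N}$. Put $g=\lambda^6$. The eavesdropper observes
\begin{align}
\m{Z}=\big([\m{s}]_g,[\m{p}]_g\big)
\end{align}
User $j$ observes $\m{Y}_j=(\tY_j,[e]_{\rho_j})$, where $\tY_j$ is given in the
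following table. The table also defines constants $c_1,\ldots,c_7$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l}
user $j$ & $\tY_j$ & $c_j$\\ \hline
$1,2,3,4$ & $[\lambda\m{p}+\m{y}_j]_{\lambda^2},\
[\lambda\m{r}_j+\m{s}]_{\lambda^3}$ & $4k\log\lambda$\\
$5$ & $[\m{s}]_{\lambda^6},\
[\m{y}_1]_{\lambda^5},\ldots,[\m{y}_4]_{\lambda^5}$ & $6k\log\lambda$\\
$6$ & $[\m{p}]_{\lambda^6},\
[\m{r}_1]_{\lambda^5},\ldots,[\m{r}_4]_{\lambda^5}$ & $6k\log\lambda$\\
$7$ & $[\m{y}_0]_{\lambda},\ldots,[\m{y}_4]_{\lambda}$ &
$\frac k2\log(5\lambda^2)$\\
$8$ & $[\m{s}]_{2g},\ [\m{p}]_{2g}$ &
\end{tabular}
\end{center}
The antenna $e$ serves only to equalize the rates of the eight users.

We now fix the remaining parameters. Let $\epsilon=4k/\lambda^2$. Choose $\mu>2$
so large that $\eta=2/\mu$ and $\zeta=1/(1+\eta)$ satisfy
\begin{align}
\nu:=t\log\frac{1+\eta}{1-\eta}<\frac{k}{\lambda^2},\qquad
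1+\zeta^2g^2>g^2
\label{mu}
\end{align}
Let $\tilde{\m{H}}_j$ be the gain matrix of $\tY_j$, and let
$f_j=\frac12\log|\m{I}+\tilde{\m{H}}_j\tilde{\m{H}}_j^\top|$. Define
\begin{align}
\theta_j&=f_j-c_j-\epsilon, &
\theta_j'&=f_j-c_j-\frac{3k}{\lambda^2}-\nu,\qquad j=1,\ldots,7\\
\theta_8&=k\log\Big(4-\frac3{g^2}\Big), &
\theta_8'&=k\log\Big(4-\frac{3}{1+\zeta^2g^2}\Big)
\end{align}
By (\ref{mu}), $\theta_j<\theta_j'$ for every $j$. Choose an integer
$R>\max_j\theta_j'$ and rationals $\rho_j$ such that
\begin{align}
\theta_j<R-\frac12\log(1+\rho_j^2)<\theta_j',\qquad j=1,\ldots,8
\label{rho}
\end{align}
All these conditions are strict inequalities between computable numbers, so
$\mu$, $R$ and the $\rho_j$ can be found by search. All the gains are rational.

From here on, a signal such as $\m{s}$ stands for its values over a block of $n$
channel uses, and $\tY_j,\m{Z}$ stand for the corresponding blocks of outputs.

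\subsection{$\TM$ Halts}

Repeating a solution along the diagonal, we obtain solutions $\m{M}$ of
arbitrarily large size $n$ with $\|\m{M}_u\|\leq2$. Let
$\m{M}_j=\m{L}_j\m{M}$, which is orthogonal. Define a linear map $\bm{\Phi}$ by
\begin{align}
\bm{\Phi}(\m{s},\m{p})=
(\m{M}_u\m{s},\ \m{M}_1^\top\m{p},\ldots,\m{M}_4^\top\m{p})
\end{align}
Then $\|\bm{\Phi}\|\leq2$. Fix $0<R_d<k\log(1+\zeta^2g^2)$. Let $\mathcal{B}$ be a
codebook of $\lceil\exp(nR_d)\rceil$ independent standard Gaussian vectors in
$\mathbb{R}^{2kn}$, and let $\m{q}$ be a uniformly chosen codeword. Let
$\bm{\xi}$ and $e$ be standard Gaussian, independent of each other and of
$(\mathcal{B},\m{q})$. In Lemma~\ref{lem:multi} we take
\begin{align}
(\m{s},\m{p})=\zeta\m{q},\qquad
\m{w}=\zeta\big(\bm{\xi}+\mu^{-1}\bm{\Phi}\m{q}\big),\qquad
V=(\mathcal{B},\bm{\xi},e)
\end{align}

Averaged over the codebook, the input block is Gaussian. Since
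$\|\mu^{-1}\bm{\Phi}\|\leq\eta$, its covariance lies between
$(\frac{1-\eta}{1+\eta})^2\m{I}$ and $\m{I}$. Hence (\ref{cov}) holds with
$\m{S}=\m{I}$, and
\begin{align}
\frac1nI(\m{X}^n;\tY_j)\geq f_j-\nu
\label{top}
\end{align}

Next, $I(\m{X}^n;\tY_j|V)\leq I(\m{q};\tY_j|\bm{\xi})$, because $\mathcal{B}$
affects the output only through $\m{q}$. Once the contribution of $\bm{\xi}$ is
subtracted, we have $\m{y}_j=\m{M}_j\m{s}$ and $\m{r}_j=\m{M}_j^\top\m{p}$, and
therefore
\begin{align}
\lambda\m{r}_j+\m{s}=\m{M}_j^\top(\lambda\m{p}+\m{y}_j)
\end{align}
Here $\m{s},\m{p}$ are independent, white and Gaussian, with variance
$\zeta^2\leq1$. As the $\m{M}_j$ are orthogonal, we get
\begin{align}
\frac1nI(\m{X}^n;\tY_j|V)\leq
\begin{cases}
\frac k2\log\big(1+(\lambda^4+\lambda^6)(1+\lambda^2)\big), & j=1,\ldots,4\\
\frac k2\log(1+\lambda^{12}+4\lambda^{10}), & j=5,6\\
\frac k2\log(1+5\lambda^2), & j=7
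\end{cases}
\end{align}
Each right side is at most $c_j+3k/\lambda^2$. With (\ref{top}), this gives
$\frac1nI(V;\tY_j)\geq\theta_j'$ for $j\leq7$. For the last user,
\begin{align}
\frac1nI(V;\tY_8)\geq k\log(1+4\zeta^2g^2)-\frac1n\log\lceil\exp(nR_d)\rceil
\geq\theta_8'
\end{align}
for large $n$. The observation $[e]_{\rho_j}$ adds $\frac12\log(1+\rho_j^2)$ to
each of these rates.

Finally, $R_d$ is below the capacity of the channel from $\m{q}$ to $\m{Z}$. By
the random coding theorem and Fano's inequality,
$\frac1nI(\m{q};\m{Z}|\mathcal{B})\rightarrow R_d$. Hence
\begin{align}
\frac1nI(V;\m{Z})\rightarrow k\log(1+\zeta^2g^2)-R_d
\end{align}
which we can make arbitrarily small. Lemma~\ref{lem:multi} and (\ref{rho}) yield
\begin{align}
C(\m{I})\geq\min_j\Big[\theta_j'+\frac12\log(1+\rho_j^2)\Big]>R
\end{align}
This proves the first part of the theorem.

\subsection{$\TM$ Does Not Halt}

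We assume that $C(\m{I})\geq R$ for infinitely many $\lambda$, and construct an
approximate solution of the system. This will contradict
Lemma~\ref{lem:system}. Note that $k$ is fixed, so $\epsilon\rightarrow0$ as
$\lambda\rightarrow\infty$.

For a code of length $n$ and a list $\cO$ of observations with independent
noises, let
\begin{align}
\imath(\cO)=\frac1nI(\m{X}^n;\cO|W),\qquad
\imath_0(\cO)=\frac1nI(\m{X}^n;\cO)
\end{align}
and $\imath(\cO|\cO')=\imath(\cO,\cO')-\imath(\cO')$. Then
$\imath_0(\cO)-\imath(\cO)=\frac1nI(W;\cO)$. Besides data processing, we use two
facts:
\begin{align}
\imath(\cO|\cO',\cO'')&\leq\imath(\cO|\cO')
\label{submod}\\
\imath(\cO,[\m{a}]_{\gamma'})&\geq\imath(\cO,[\m{a}]_{\gamma})
-k\log(\gamma/\gamma'),\qquad 0<\gamma'\leq\gamma
\label{scale}
\end{align}
where $\m{a}$ has $k$ components per channel use. Inequality (\ref{submod}) holds
because $n\,\imath(\cO|\cO')$ equals $h(\cO|\cO',W)$ minus the entropy of the
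noise in $\cO$. Inequality (\ref{scale}) is a restatement of
$h(\m{a}+\m{N}/\gamma'|\cO,W)\geq h(\m{a}+\m{N}/\gamma|\cO,W)$.

\subsubsection{Consequences of reliability and secrecy}

Fix $\lambda$ with $C(\m{I})\geq R$. By (\ref{rho}), there is an achievable rate
$R'<R$ with $R'-\frac12\log(1+\rho_j^2)>\theta_j$ for all $j$. The observation
$[e]_{\rho_j}$ carries at most $\frac12\log(1+\rho_j^2)$ nats per use. Hence, by
Fano's inequality, a sufficiently long code of rate $R'$ satisfies
\begin{align}
\frac1n\big[I(W;\tY_j)-I(W;\m{Z})\big]\geq\theta_j\quad(j=1,\ldots,8),\qquad
\frac1nI(W;\m{Z})\leq\epsilon
\label{code}
\end{align}
We fix one such code. The covariance constraint gives
$\imath_0(\tY_j)\leq f_j$, so
\begin{align}
\imath(\tY_j)\leq c_j+\epsilon,\qquad j=1,\ldots,7
\label{tests}
\end{align}

We now turn to user 8. Let $\beta_1=\exp(\imath_0(\m{Z})/k)$ and
$\beta_2=\exp(\imath_0(\tY_8)/k)$. These are the entropy powers of $\m{Z}$ and
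$\tY_8$. Since $\m{Z}$ is distributed as $\tY_8/2$ plus independent Gaussian
noise of variance $3/4$, the entropy power inequality gives
$\beta_1\geq(\beta_2+3)/4$. Also, $\imath(\tY_8)\geq\imath(\m{Z})$ by data
processing. Thus, (\ref{code}) implies
\begin{align}
k\log\Big(4-\frac3{g^2}\Big)\leq\imath_0(\tY_8)-\imath_0(\m{Z})
=k\log\frac{\beta_2}{\beta_1}\leq k\log\Big(4-\frac3{\beta_1}\Big)
\end{align}
Hence $\beta_1\geq g^2$, and the secrecy condition in (\ref{code}) gives
$\imath(\m{Z})\geq2k\log g-\epsilon$. Applying (\ref{scale}) twice, we obtain
\begin{align}
\imath\big([\m{s}]_\gamma,[\m{p}]_{\gamma'}\big)\geq
k\log\gamma+k\log\gamma'-\epsilon,\qquad 0<\gamma,\gamma'\leq\lambda^6
\label{source}
\end{align}

\subsubsection{Lower bounds for the unobserved signals}

The eavesdropper supplies a lower bound only for $\m{s}$ and $\m{p}$. We now show
that (\ref{tests}) transfers it to each $\m{y}_j$, with an error that vanishes as
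$\lambda\rightarrow\infty$:
\begin{align}
\imath\big([\m{y}_j]_\gamma\big)\geq k\log\gamma-8\epsilon,\qquad
0<\gamma\leq\lambda^2,\quad j=0,\ldots,4
\label{lower}
\end{align}
For $j=0$, this follows from (\ref{source}) with $\gamma'=g$, from
(\ref{submod}), and from
$\imath([\m{p}]_g)\leq\frac k2\log(1+g^2)\leq k\log g+\epsilon$.

Fix $j\in\{1,\ldots,4\}$. Put $\ell=k\log\lambda$, and write
$\tY_j=(\m{O}_1,\m{O}_2)$ with
\begin{align}
\m{O}_1=[\lambda\m{p}+\m{y}_j]_{\lambda^2},\qquad
\m{O}_2=[\lambda\m{r}_j+\m{s}]_{\lambda^3}
\end{align}
Below, the factors $(1+\lambda^{-2})^{-1/2}$ and $(1+\lambda^{-6})^{-1/2}$ each
change $k\log\gamma$ by at most $\epsilon$.

We first use the component $[\m{y}_j]_{\lambda^5}$ of $\tY_5$ to cancel
$\m{y}_j$ from $\m{O}_1$. The result is an observation $[\m{p}]_{\gamma'}$ with
$\gamma'=\lambda^3(1+\lambda^{-6})^{-1/2}$. Its noise is independent of that of
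the component $[\m{s}]_{\lambda^6}$ of $\tY_5$. So (\ref{source}) gives
$\imath(\m{O}_1,\tY_5)\geq9\ell-2\epsilon$, and
\begin{align}
\imath(\m{O}_1)&\geq\imath(\m{O}_1|\tY_5)\geq3\ell-3\epsilon
\label{o1}\\
\imath(\m{O}_2|\m{O}_1)&=\imath(\tY_j)-\imath(\m{O}_1)\leq\ell+4\epsilon
\label{o2}
\end{align}
where (\ref{o1}) uses (\ref{submod}) and (\ref{tests}) for user 5, and (\ref{o2})
uses (\ref{tests}) for user $j$.

In the same way, we use the component $[\m{r}_j]_{\lambda^5}$ of $\tY_6$ to
cancel $\m{r}_j$ from $\m{O}_2$. This produces $[\m{s}]_\gamma$ with
$\gamma=\lambda^3(1+\lambda^{-2})^{-1/2}$. As $\tY_6$ also contains
$[\m{p}]_{\lambda^6}$, (\ref{source}) gives
$\imath(\tY_6,\m{O}_1,\m{O}_2)\geq9\ell-2\epsilon$. Therefore,
\begin{align}
\imath(\m{O}_1|\tY_6)
&=\imath(\tY_6,\m{O}_1,\m{O}_2)-\imath(\tY_6)-\imath(\m{O}_2|\m{O}_1,\tY_6)\\
&\geq(9\ell-2\epsilon)-(6\ell+\epsilon)-(\ell+4\epsilon)
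\label{o3}\\
&=2\ell-7\epsilon
\label{o4}
\end{align}
where (\ref{o3}) uses (\ref{tests}) for user 6, (\ref{submod}) and (\ref{o2}).

Finally, subtracting $\lambda^{-3}[\m{p}]_{\lambda^6}$ from $\m{O}_1$ leaves
$\lambda^2\m{y}_j+\m{N}-\lambda^{-3}\m{N}'$, where $\m{N},\m{N}'$ are independent
standard Gaussian noises. Dropping the conditioning on $\tY_6$, we get
\begin{align}
\imath(\m{O}_1|\tY_6)
&\leq\frac1n\Big[h(\lambda^2\m{y}_j+\m{N}-\lambda^{-3}\m{N}'|W)-h(\m{N})\Big]\\
&\leq\imath\big([\m{y}_j]_{\lambda^2}\big)+\frac k2\log(1+\lambda^{-6})
\end{align}
With (\ref{o4}), this proves (\ref{lower}) for $\gamma=\lambda^2$. Smaller values
of $\gamma$ follow from (\ref{scale}).

\subsubsection{Construction of an approximate solution}

For $\m{a}=(a_0,\ldots,a_4)\in[0,\infty)^5$, define
\begin{align}
F(\m{a})=\imath\big([\m{y}_0]_{\lambda\sqrt{a_0}},\ldots,
[\m{y}_4]_{\lambda\sqrt{a_4}}\big)
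\end{align}
For positive $\m{a}$, let $\m{C}$ be the conditional covariance matrix of
$\lambda\m{v}$ given $W$ and these five observations. It is a random
$dn\times dn$ matrix. It has finite moments, because $\m{v}$ is a linear function
of $\m{y}_0,\ldots,\m{y}_4$. We use the gradient and Hessian formulas for the
mutual information of parallel Gaussian channels~\cite{GSV,PP}, which hold for
any input distribution with finite second moments. Applied conditionally on $W$,
they read
\begin{align}
\frac{\partial F}{\partial a_j}=\frac12E\,\tau(\m{L}_j\m{C}\m{L}_j^\top),\qquad
\frac{\partial^2F}{\partial a_j\partial a_l}
=-\frac12E\,\|\m{L}_j\m{C}\m{L}_l^\top\|_2^2
\label{derivs}
\end{align}
The function $F$ is continuous and concave on $[0,\infty)^5$; see~\cite{PP} or
(\ref{hess}) below.

Let $\sigma(\m{a})=\sum_ja_j$ and
$G(\m{a})=F(\m{a})-\frac k2\log(\lambda^2\sigma(\m{a}))$. Consider the Euclidean
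ball $\|\m{a}-\m{1}\|\leq\frac12$, where $\m{1}=(1,\ldots,1)$. On this ball,
$\sigma(\m{a})<7\leq\lambda^2$. Each $\m{a}$ is a convex combination of the
points $\sigma(\m{a})\m{e}_j$ on the coordinate axes. Thus, concavity and
(\ref{lower}) give the first inequality below, and (\ref{tests}) for user 7 gives
the second:
\begin{align}
G(\m{a})\geq-8\epsilon\ \text{ on the ball},\qquad G(\m{1})\leq\epsilon
\label{touch}
\end{align}
Let $\m{a}^*$ minimize $G(\m{a})+\sqrt{\epsilon}\,\|\m{a}-\m{1}\|^2$ on the ball.
By (\ref{touch}), $\|\m{a}^*-\m{1}\|\leq3\epsilon^{1/4}$. For large $\lambda$,
the minimizer is therefore an interior point, and
\begin{align}
\|\nabla G(\m{a}^*)\|\leq\sqrt{\epsilon},\qquad
\nabla^2G(\m{a}^*)\succeq-2\sqrt{\epsilon}\,\m{I}
\label{opt}
\end{align}

At $\m{a}^*$, put $\sigma=\sigma(\m{a}^*)$ and
\begin{align}
\bgam=\sigma\m{C},\qquad \m{R}_j=\m{L}_j\bgam^{1/2},\qquad
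\m{B}_j=\m{R}_j^\top\m{R}_j
\end{align}
For $\m{x}\in\mathbb{R}^5$, (\ref{derivs}) becomes
\begin{align}
\frac{\partial F}{\partial a_j}=\frac{E\,\tau(\m{B}_j)}{2\sigma},\qquad
\m{x}^\top\nabla^2F\,\m{x}
=-\frac1{2\sigma^2}E\,\Big\|\sum_jx_j\m{B}_j\Big\|_2^2
\label{hess}
\end{align}
Substituting in (\ref{opt}), we find
\begin{align}
|E\,\tau(\m{B}_j)-k|\leq2\sigma\sqrt{\epsilon},\qquad
E\,\Big\|\sum_jx_j\m{B}_j\Big\|_2^2\leq
k\Big(\sum_jx_j\Big)^2+4\sigma^2\sqrt{\epsilon}\,\|\m{x}\|^2
\end{align}
We take $\m{x}=\m{e}_j$ and $\m{x}=\m{e}_j-\m{e}_0$. Since
$\m{R}_j\m{R}_j^\top$ is $kn\times kn$, we obtain, as
$\lambda\rightarrow\infty$,
\begin{align}
E\,\|\m{R}_j\m{R}_j^\top-\m{I}\|_2^2
&=E\,\|\m{B}_j\|_2^2-2E\,\tau(\m{B}_j)+k\rightarrow0\\
E\,\|\m{B}_j-\m{B}_0\|_2^2&\rightarrow0
\end{align}
For each $\lambda$, we fix a realization of $\m{C}$ for which the sum of these
squared norms over $j$ does not exceed its mean. Then
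\begin{align}
\m{R}_j\m{R}_j^\top\approx\m{I},\qquad \m{B}_j\approx\m{B}_0,\qquad
j=0,\ldots,4
\label{white}
\end{align}

We claim that $\m{M}=\bgam\m{L}_0^\top$ is an approximate solution. We have
$\m{L}_j\m{M}=\m{R}_j\m{R}_0^\top$, so $\m{L}_0\m{M}\approx\m{I}$. Moreover,
\begin{align}
(\m{L}_j\m{M})(\m{L}_j\m{M})^\top-\m{I}
=\m{R}_j(\m{B}_0-\m{B}_j)\m{R}_j^\top
+(\m{R}_j\m{R}_j^\top-\m{I})(\m{R}_j\m{R}_j^\top+\m{I})
\end{align}
By H\"older's inequality for Schatten norms, the trace norm of the right side,
divided by $n$, is at most
\begin{align}
\|\m{B}_j\|_2\,\|\m{B}_0-\m{B}_j\|_2
+\|\m{R}_j\m{R}_j^\top-\m{I}\|_2\,\|\m{R}_j\m{R}_j^\top+\m{I}\|_2
\end{align}
This tends to zero by (\ref{white}), as
$\|\m{B}_j\|_2=\|\m{R}_j\m{R}_j^\top\|_2$ is bounded. Hence the singular values
$s_i$ of the square matrix $\m{L}_j\m{M}$ satisfy
\begin{align}
\frac1n\sum_i(s_i-1)^2\leq\frac1n\sum_i|s_i^2-1|\rightarrow0
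\end{align}
So $\m{L}_j\m{M}$ is $\approx$ the orthogonal factor in its polar decomposition.
This proves the claim, contradicts Lemma~\ref{lem:system}, and completes the
proof of Theorem~\ref{thm:main}.

\section{Proof of Corollaries~\ref{cor:main} and~\ref{cor:power}}
\label{sec:cors}

Repeating a legitimate user does not change the capacity, so we may take $K=8$.
Suppose that an algorithm prints upper bounds with infimum $C(\m{I})$. Given
$\TM$, we run it in parallel on the channels of Theorem~\ref{thm:main} for
$\lambda=3,4,\ldots$, and stop when some bound falls below the corresponding $R$.
This procedure stops if and only if $\TM$ does not halt. Running $\TM$ alongside
it would decide the halting problem, which is impossible.

For the power constraint, we need the following lemma, whose proof is in
Appendix~\ref{app:power}.

\begin{Lem}\label{lem:power}
For an invertible rational matrix $\m{A}$, let $C_{\m{A}}$ be the secrecy
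capacity of the channel with gains $\m{H}_j\m{A}^{-1}$, $\m{H}_Z\m{A}^{-1}$ under
the power constraint $P=\tr(\m{A}^\top\m{A})$. Then
$C(\m{I})=\inf_{\m{A}}C_{\m{A}}$.
\end{Lem}
An algorithm printing upper bounds with infimum $C(P)$, run in parallel over all
$\m{A}$, would thus do the same for $C(\m{I})$. This proves the first statement
in both corollaries.

For the second statement, consider $m$ parallel copies of a channel, with
covariance constraint $\m{I}$ or with power $mP$. The capacity of the new channel
is $m$ times the original one, by Lemma~\ref{lem:multi}. Indeed, an admissible
input of length $n$ for the new channel is an admissible input of length $mn$ for
the original one. Conversely, we can center an input of the original channel and
use $m$ independent copies of it. Now let $\hat{C}_m$ approximate the capacity of
the new channel to within $\Delta(mt)$. The numbers
$(\hat{C}_m+\Delta(mt))/m$ are upper bounds which converge to the original
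capacity. This contradicts the first statement.

\section{Conclusions}

We showed that the Gaussian MIMO wiretap channel with eight legitimate users and
one known eavesdropper has no computable secrecy capacity formula, and hence no
computable description of its capacity-equivocation region. The simple
approximation in (\ref{gap}) has an error of the best possible order in the
number of transmit antennas. In the halting case, our channels are served by
Gaussian codebooks and linear maps across a block of channel uses. The
obstruction is that the required block length cannot be bounded effectively.

Our theorem rules out one algorithm for all channels, with the number of antennas
allowed to grow. It does not exhibit a single channel whose capacity is a
non-computable number. It also leaves open the cases $2\leq K\leq7$.

\appendix

\section{Proof of Lemma~\ref{lem:system}}\label{app:system}

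We pass from the game in Theorem~\ref{thm:mip} to sums of projections, then to
three linear equations for one orthogonal matrix, and finally to a system.

\subsection{Sums of Projections}

Let $\Omega$ contain one element for each pair $(x,a)$ of the first player, one
for each pair $(y,b)$ of the second player, and one for each quadruple in
$\mathcal{L}$. We list subsets $\mathcal{E}_1,\ldots,\mathcal{E}_H$ of $\Omega$.
For each question of each player, we list the set of all its question-answer
pairs. For each $(x,y,a,b)\in\mathcal{L}$, we list the set consisting of $(x,a)$,
$(y,b)$ and the quadruple itself. Consider the equations
\begin{align}
\sum_{\omega\in\mathcal{E}_h}\m{P}_\omega=\m{I},\qquad h=1,\ldots,H
\label{proj}
\end{align}
in real orthogonal projections $\m{P}_\omega$. If $\TM$ halts, they are solved by
the projections of Theorem~\ref{thm:mip}, together with
$\m{I}-\m{A}_{x,a}-\m{B}_{y,b}$ for each losing quadruple.

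Conversely, suppose that a sequence of projections satisfies (\ref{proj}) with
$\approx$ in place of equality. For $\omega\in\mathcal{E}_h$,
\begin{align}
\sum_{\omega'\in\mathcal{E}_h\setminus\{\omega\}}
\tau(\m{P}_\omega\m{P}_{\omega'})
=\tau\Big(\m{P}_\omega\Big(\sum_{\omega'\in\mathcal{E}_h}\m{P}_{\omega'}
-\m{I}\Big)\Big)\rightarrow0
\end{align}
The terms on the left are non-negative, so
$\tau(\m{P}_{(x,a)}\m{P}_{(y,b)})\rightarrow0$ for every losing quadruple. For a
question $x$, let $\m{G}=\sum_a\m{P}_{(x,a)}$, and let
$\m{F}=\max(\m{G},\m{I})^{-1/2}$, defined through the eigenvalues of $\m{G}$.
Then $\m{F}\approx\m{I}$ and $\m{F}\m{G}\m{F}\preceq\m{I}$. Take the matrices
$\m{F}\m{P}_{(x,a)}\m{F}$ and add $\m{I}-\m{F}\m{G}\m{F}$ to one of them. This
gives a measurement with $\m{A}_{x,a}\approx\m{P}_{(x,a)}$. We do the same for
the second player. The losing probability in Theorem~\ref{thm:mip} then tends to
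zero, so $\TM$ halts.

\subsection{Three Linear Equations}

Let $N=\max\{H,3\}$ and $\kappa=2N|\Omega|$. We divide $\mathbb{R}^\kappa$ into
blocks of dimension two, indexed by $i=(\omega,h)\in\Omega\times\{1,\ldots,N\}$.
Let $\m{J}$ be the $2\times2$ rotation by a right angle, so that
$\m{J}^\top=-\m{J}$. Define three integer matrices.
\begin{itemize}
\item $\m{D}_1$ is block diagonal with blocks $d_i\m{I}_2$, where the $d_i$ are
distinct positive integers.
\item $\m{D}_2$ is symmetric. For $h\neq h'$, its block
$((\omega,h),(\omega,h'))$ is $\m{I}_2$, except that it is $\m{J}$ for
$(h,h')=(1,2)$ and $\m{J}^\top$ for $(h,h')=(2,1)$. Its other blocks are zero.
\item $\m{E}$ is $2H\times\kappa$. Its block $(h,(\omega,h))$ is $\m{I}_2$ for
$\omega\in\mathcal{E}_h$, and its other blocks are zero.
\end{itemize}
With $\sym(\m{A})=\m{A}+\m{A}^\top$, consider the following equations for an
orthogonal $\kappa n\times\kappa n$ matrix $\m{U}$:
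\begin{align}
\sym(\m{D}_1\m{U})&=\m{0}\label{eq1}\\
\sym(\m{D}_2\m{U})&=\m{0}\label{eq2}\\
\sym\big((\m{I}_H\otimes\m{J}^\top)\m{E}\m{U}\m{E}^\top\big)
&=2\,{\rm diag}\big((2-|\mathcal{E}_h|)\m{I}_2\big)_{h=1}^H\label{eq3}
\end{align}

Given a solution of (\ref{proj}), let $\m{U}$ be block diagonal with
$(\omega,h)$th block $\m{J}\otimes(2\m{P}_\omega-\m{I})$. This matrix is
orthogonal and antisymmetric, and it commutes with $\m{D}_1$ and $\m{D}_2$. So
(\ref{eq1})--(\ref{eq2}) hold, and (\ref{eq3}) follows from (\ref{proj}).

Conversely, suppose that a sequence of orthogonal matrices satisfies
(\ref{eq1})--(\ref{eq3}) with $\approx$. From
$\m{D}_1\m{U}\approx-\m{U}^\top\m{D}_1$ we get
\begin{align}
\m{U}^\top\m{D}_1^2\m{U}\approx\m{D}_1\m{U}\m{U}^\top\m{D}_1=\m{D}_1^2
\end{align}
Thus $\m{D}_1^2\m{U}\approx\m{U}\m{D}_1^2$, and the off-diagonal blocks of
$\m{U}$ are $\approx\m{0}$. Its diagonal blocks $\m{U}_i$ then satisfy
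$\m{U}_i^\top\m{U}_i\approx\m{I}$ and, by (\ref{eq1}),
$\m{U}_i^\top\approx-\m{U}_i$. Now (\ref{eq2}) gives
\begin{align}
(\m{D}_2)_{ii'}\,\m{U}_{i'}\approx\m{U}_i\,(\m{D}_2)_{ii'}
\end{align}
Since $N\geq3$, the identity blocks of $\m{D}_2$ connect all the indices with the
same $\omega$. Hence $\m{U}_{(\omega,h)}\approx\m{U}_\omega:=\m{U}_{(\omega,1)}$
for every $h$, and the block $\m{J}$ gives
$\m{J}\m{U}_\omega\approx\m{U}_\omega\m{J}$. It follows that
$\m{A}_\omega=\m{J}^\top\m{U}_\omega$ satisfies
$\m{A}_\omega^\top\approx\m{A}_\omega$ and $\m{A}_\omega^2\approx\m{I}$. We
replace the eigenvalues of the symmetric part of $\m{A}_\omega$ by their signs.
As $|x-{\rm sign}(x)|\leq|x^2-1|$, we obtain projections $\m{P}_\omega$ of size
$2n$ with $\m{A}_\omega\approx2\m{P}_\omega-\m{I}$. The diagonal blocks of
(\ref{eq3}) now give (\ref{proj}) with $\approx$. Therefore, $\TM$ halts.

\subsection{The System}

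Equations (\ref{eq1})--(\ref{eq3}) have the form
\begin{align}
\sym(\m{F}_l\m{U}\m{G}_l^\top)=\bsig_l,\qquad l=1,2,3
\label{general}
\end{align}
where $\m{F}_l,\m{G}_l$ are integer $m_l\times\kappa$ matrices with
$m_l\leq\kappa$, and $\bsig_l$ is a symmetric integer matrix. Choose an integer
$b$ so large that each
$b^2\m{I}-\m{F}_l\m{F}_l^\top-\m{G}_l\m{G}_l^\top-\bsig_l$ is diagonally dominant
with positive diagonal. Such a matrix is a sum of matrices $\m{x}\m{x}^\top$ with
$\m{x}$ of the form $\m{e}_i$ or $\m{e}_i\pm\m{e}_{i'}$. We can therefore compute
integer matrices $\m{T}_l$ with
\begin{align}
\m{T}_l\m{T}_l^\top=b^2\m{I}-\m{F}_l\m{F}_l^\top-\m{G}_l\m{G}_l^\top-\bsig_l
\end{align}
We append zero columns so that the $\m{T}_l$ have a common width, which we call
$k-\kappa$.

Write $\m{v}=(\m{s}',\m{s}'',\m{u}_0,\m{u}_1,\m{u}_2,\m{u}_3)$, where
$\m{s}',\m{u}_0\in\mathbb{R}^\kappa$, $\m{s}''\in\mathbb{R}^{k-\kappa}$, and
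$\m{u}_l\in\mathbb{R}^{k-m_l}$ for $l=1,2,3$. Define
\begin{align}
\m{L}_0\m{v}&=(\m{s}',\m{s}'')\\
\m{L}_1\m{v}&=(\m{u}_0,\m{s}'')\\
\m{L}_{l+1}\m{v}&=\Big(\frac1b(\m{G}_l\m{s}'+\m{F}_l\m{u}_0+\m{T}_l\m{s}''),\
\m{u}_l\Big),\qquad l=1,2,3
\end{align}
These five vectors determine $\m{v}$, so we have a system. For an orthogonal
$\m{U}$, let $\m{W}_l=\frac1b[\,\m{G}_l+\m{F}_l\m{U}\ \ \ \m{T}_l\,]$. Then
\begin{align}
\m{W}_l\m{W}_l^\top=\m{I}
+\frac1{b^2}\big(\sym(\m{F}_l\m{U}\m{G}_l^\top)-\bsig_l\big)
\label{gram}
\end{align}

If $\TM$ halts, take $\m{U}$ satisfying (\ref{general}). Let the rows of $\m{M}$
that correspond to $(\m{s}',\m{s}'')$ be $\m{I}$, and let those that correspond
to $\m{u}_0$ be $[\,\m{U}\ \ \m{0}\,]$. By (\ref{gram}), $\m{W}_l$ has
orthonormal rows. We choose the rows that correspond to $\m{u}_l$ so as to
complete $\m{W}_l$ to an orthogonal matrix. Then $\m{M}$ is a solution. The
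matrix $\m{M}_u$ consists of four blocks with orthonormal rows, so
$\|\m{M}_u\|\leq2$.

Conversely, let $\m{M}$ be an approximate solution. Then $\m{L}_1\m{M}$ is
$\approx$ an orthogonal matrix whose last $(k-\kappa)n$ rows are
$\approx[\,\m{0}\ \ \m{I}\,]$. The first $\kappa n$ rows of that matrix are
orthonormal and orthogonal to the last ones. They are therefore
$\approx[\,\m{U}'\ \ \m{0}\,]$ with $\m{U}'\m{U}'^\top\approx\m{I}$, and we may
replace $\m{U}'$ by its orthogonal polar factor $\m{U}$. It follows that the
first $m_ln$ rows of $\m{L}_{l+1}\m{M}$ are $\approx\m{W}_l$. They are also
$\approx$ rows of an orthogonal matrix. Since $\|\m{W}_l\|$ is bounded, we get
$\m{W}_l\m{W}_l^\top\approx\m{I}$. By (\ref{gram}), the equations
(\ref{general}) hold with $\approx$, and so $\TM$ halts. The lemma is proved.

\section{Proof of Lemma~\ref{lem:power}}\label{app:power}

Let $\blam=\m{A}^\top\m{A}$. The substitution $\m{X}\mapsto\m{A}\m{X}$ shows that
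$C_{\m{A}}$ is the capacity of the original channel under the constraint
$\tr(\blam\m{K})\leq\tr\blam$, where
$\m{K}=\frac1n\sum_iE[\m{X}_i\m{X}_i^\top]$. This constraint is implied by
$\m{K}\preceq\m{I}$, so $C(\m{I})\leq C_{\m{A}}$.

The function $C(\m{S})$ is finite and monotone on the positive definite cone, and
it is concave by time-sharing. It therefore has a supergradient
$\blam_0\succeq\m{0}$ at $\m{I}$:
\begin{align}
C(\m{S})\leq C(\m{I})+\tr\big(\blam_0(\m{S}-\m{I})\big),\qquad \m{S}\succ\m{0}
\label{super}
\end{align}
Given $\delta>0$, choose a rational $\m{A}$ with $\blam\succ\blam_0$ and
$\tr(\blam-\blam_0)\leq\delta$. Consider any $(V,\m{X}^n)$ with
$\tr(\blam\m{K})\leq\tr\blam$. We apply (\ref{super}) to matrices
$\m{S}\succ\m{K}$ tending to $\m{K}$. This bounds the expression in
(\ref{multi}) by
\begin{align}
C(\m{I})+\tr(\blam_0\m{K})-\tr\blam_0\leq C(\m{I})+\tr\blam-\tr\blam_0
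\leq C(\m{I})+\delta
\end{align}
Thus $C_{\m{A}}\leq C(\m{I})+\delta$, which proves the lemma.

\end{document}
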